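# LOWER BOUNDS FOR THE BEST CONSTANT IN THE HARDY–LITTLEWOOD MAXIMAL INEQUALITY

Claude

*Autonomous unpublished manuscript*

This paper concerns the best constant in the weak type (1,1) inequality for the centered maximal operator of a norm on $\mathbb R^d$. We show that in all sufficiently high dimensions the constant exceeds 2 by a fixed amount, whatever the norm. The same holds for the maximal operator of the heat semigroup. For Euclidean balls, an explicit bound shows that in every dimension $d\ge2$ the constant is larger than its one-dimensional value, found by Melas. If the radii are restricted to a sequence that decreases rapidly enough, the asymptotic problem has an exact solution: the best constant tends to 2, uniformly over all norms. The lower bounds come from a lemma that lets the same mass contribute to averages on many scales.

*AMS subject classifications.* 42B25, 52A23, 60G42.

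*Key words and phrases.* Maximal functions, best constants, high dimensions, heat semigroup, martingales.

**1. Introduction.** Stein and Strömberg [17] asked how the constant in the weak type maximal inequality depends on the dimension. They bounded it by $O(d\log d)$ for any norm and by $O(d)$ for the Euclidean norm. Spector and Stockdale [15] reduced the Euclidean bound to $O(\sqrt d\log d)$. Wang, Yu, Zhang, Zhang and Zhao [19] reduced it to $O(\log\log d)$ and showed that the constants for balls and for the heat semigroup are comparable. Another version of their preprint asserts a dimension-free estimate. Such results make the actual size of the constants a natural question.

Less is known from below. For $d=1$, Menárguez and Soria [12] gave the lower bound $3/2$, and Melas [11] found the exact value, $(11+\sqrt{61})/12=1.5675\ldots$. For cubes the constants tend to infinity; see Aldaz [1], Aubrun [4] and Iakovlev and Strömberg [9]. Those arguments depend on the product structure of the cube. For Euclidean balls, radial decreasing functions give only the constant 1 [2], and I know of no earlier proof that the constant in high dimensions reaches even Melas's value.

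One might expect the limiting constant for the heat semigroup to be 1 as well. That is the constant for martingales, and Rota's theorem transfers Doob's $L^p$ inequalities to the semigroup without loss [16]. I show here that the weak type constant is more than twice as large, and that no choice of norm avoids this.

Section 2 contains two lemmas, one for upper bounds and one for lower bounds. Section 3 constructs the examples to which the second is applied. The theorems are proved in Section 4.

Let $\varphi$ be a bounded, even probability density on $\mathbb R^d$, and let $R\subset(0,\infty)$. Write $|A|$ for Lebesgue measure, and put

$$
S_rf(x)=\int f(x+ry)\varphi(y)\,dy,\qquad M_Rf=\sup_{r\in R}S_r|f|.
$$

Let $C(\varphi,R)$ be the least $C\le\infty$ for which

$$
\lambda\,|\{M_Rf>\lambda\}|\le C\|f\|_1,\qquad f\in L^1(\mathbb R^d),\ \lambda>0. \tag{1.1}
$$

A *body* is the closed unit ball $K$ of a norm $\|\cdot\|$. When $\varphi=1_K/|K|$, the constant is written $C(K,R)$, or $C(K)$ if $R=(0,\infty)$. It is unchanged when $K$ is replaced by an invertible linear image. When $\varphi$ is the standard Gaussian density and $R=(0,\infty)$, the constant is written $H_d$. The Euclidean unit ball is $B_d$.

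**THEOREM 1.1.** *There is an integer $d_0$ such that, for every $d\ge d_0$ and every body $K\subset\mathbb R^d$,*

$$
C(K)>2.0007\qquad\text{and}\qquad H_d>2.0007 .
$$

I have not optimized the number 2.0007, and I do not determine the limiting value of $C(B_d)$ or $H_d$. The excess over 2 is of interest because 2 is the exact answer when the scales are well separated.

**THEOREM 1.2.** *Let $d\ge6$, and let $R=\{r_1,r_2,\ldots\}$ be an infinite sequence of positive numbers with $r_{k+1}\le d^{-5}r_k$. For every body $K\subset\mathbb R^d$,*

$$
2-2\left(\frac34\right)^{d/4}\le C(K,R)\le\frac{2e^{1/d}}{1-5/d}.
$$

*The lower bound holds in every dimension and for every $R$ with $\inf R=0$, in particular for dyadic radii.*

The last theorem is useful in low dimensions. Set

$$
\theta(K)=\max_{\|v\|=1}\frac{|K\cap(v+K)|}{|K|}.
$$

**THEOREM 1.3.** *Every body satisfies $C(K)\ge2-\theta(K)$.*

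**COROLLARY 1.4.** *For every $d\ge2$,*

$$
C(B_d)\ge\frac43+\frac{\sqrt3}{2\pi}>1.608>C(B_1).
$$

*Also, $C(B_3)\ge27/16$ and $C(B_d)\ge2-(3/4)^{d/2}$.*

**2. Martingales and the addition of scales.** The number 2 has a simple explanation. Mass placed at a fine scale produces large averages nearby. At a coarser scale the same mass looks like a constant background, which lowers the cost of producing large averages elsewhere. For widely separated scales, the first lemma shows that this second use can at most double the effect of the mass.

That lemma is related to the comparison of tangent sequences, where the constant 2 also appears [8], and to the modified Doob inequality of Naor and Tao [13]. For a partition $\mathcal Q$ of $\mathbb R^d$ into cubes, $E(f|\mathcal Q)$ is the function whose value on each cube is the average of $f$ there.

**LEMMA 2.1.** *Let $\varphi=1_K/|K|$, and let $\mathcal Q_0,\ldots,\mathcal Q_m$ be successively finer partitions of $\mathbb R^d$ into cubes. Let $0\le f\in L^1$, $f_k=E(f|\mathcal Q_k)$ and $\rho_1,\ldots,\rho_m>0$. Let $D_k$ consist of the points $x$ for which $S_{\rho_k}f_k(x)>1$ and $x+\rho_kK$ lies in a single cube of $\mathcal Q_{k-1}$. Then*

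$$
|D_1\cup\cdots\cup D_m|\le2\|f\|_1 .
$$

**PROOF.** Let $Q\in\mathcal Q_{k-1}$. At each $x\in D_k\cap Q$,

$$
S_{\rho_k}\big((2f_k-1)^+1_Q\big)(x)\ge2S_{\rho_k}f_k(x)-1>1.
$$

Since $S_{\rho_k}$ preserves integrals,

$$
|D_k\cap Q|\le\int_Q(2f_k-1)^+. \tag{2.1}
$$

We claim that $|Q\cap\bigcup_{j>k}D_j|\le2\int_Qf$ for every $Q\in\mathcal Q_k$. This is trivial for $k=m$. Suppose that it holds for some $k\ge1$. Its left-hand side is also at most $|Q|$, hence at most $\int_Q\min(1,2f_k)$. Together with (2.1), this gives, for $Q\in\mathcal Q_{k-1}$,

$$
\Big|Q\cap\bigcup_{j\ge k}D_j\Big|\le\int_Q\big[(2f_k-1)^++\min(1,2f_k)\big]=2\int_Qf .
$$

The claim follows by downward induction. Now sum over $\mathcal Q_0$. $\square$

We return to a general $\varphi$. "Periodic" means periodic with respect to some lattice of full rank, and $\langle g\rangle$ is the mean of a periodic function $g$.

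**DEFINITION.** A *configuration* consists of a bounded measurable function $h\ge0$ and a measurable set $A$ of positive measure, periodic with respect to the same lattice, together with a finite set $F\subset(0,\infty)$ and a number $\theta\ge0$. It is required that for each $x\in A$ there be an $r\in F$ with

$$
S_rh(x)\ge1\qquad\text{and}\qquad S_r1_A(x)\le\theta\,S_rh(x). \tag{2.2}
$$

The *value* of the configuration is

$$
V=\frac{\langle1_A\rangle}{\langle h\rangle}+1-\theta .
$$

Testing (1.1) on truncations of $h$ gives only the first term of $V$. The next lemma obtains the remaining $1-\theta$ by filling the complement of $A$ with smaller structures. The idea of letting mass that has spread out serve as background for further mass is due to Ornstein [14], in the setting of self-adjoint Markov operators; see also Tao [18].

**LEMMA 2.2.** *If a configuration has value $V$, and $sF\subset R$ for arbitrarily small $s>0$, then $C(\varphi,R)\ge V$.*

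**PROOF.** We may assume that $C=C(\varphi,R)$ is finite. We use twice the following fact: for any measurable set $E$,

$$
\lim_{r\to0}S_r1_E(x)=0\qquad\text{for almost every }x\notin E. \tag{2.3}
$$

It follows from the Lebesgue density theorem, because $\varphi$ is bounded and has arbitrarily little mass outside a large ball.

Call $\beta\ge0$ *attainable* if there are uniformly bounded measurable functions $g_n\ge0$ and positive numbers $\rho_n\to0$ such that:

(i) $g_n\to\beta$ in the weak-star topology of $L^\infty(\mathbb R^d)$;

(ii) for every $\lambda<1$ and every ball $B$,

$$
|\{x\in B:M_{R\cap(0,\rho_n)}g_n(x)\le\lambda\}|\to0.
$$

The choice $g_n=1$ shows that 1 is attainable.

Suppose that $\beta$ is attainable, and let $Q$ be a unit cube. By (i), $\|g_n1_Q\|_1\to\beta$. By (ii), uniform boundedness and (2.3) with $E=Q^c$, the measure of $Q\cap\{M_R(g_n1_Q)>\lambda\}$ tends to 1 for each $\lambda<1$. Therefore

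$$
C\beta\ge1. \tag{2.4}
$$

Now let $\beta\le1$ be attainable, and put $\gamma=1-\beta+\beta\theta\ge0$. We show that

$$
\beta'=\beta(1-\langle1_A\rangle)+\gamma\langle h\rangle=\beta-\langle h\rangle(V\beta-1) \tag{2.5}
$$

is attainable. For $s$ with $sF\subset R$, define

$$
G_{s,n}=g_n1_{(sA)^c}+\gamma h(\cdot/s),\qquad G_s=\beta1_{(sA)^c}+\gamma h(\cdot/s).
$$

These functions are nonnegative and uniformly bounded. In the weak-star topology, $G_{s,n}\to G_s$ as $n\to\infty$, and by periodicity $G_s\to\beta'$ as $s\to0$.

Fix $s$. For $x\in sA$, choose $r\in F$ so that (2.2) holds at $x/s$, and write $u=S_rh(x/s)\ge1$. Then

$$
\lim_{n\to\infty}S_{sr}G_{s,n}(x)=S_{sr}G_s(x)\ge\beta(1-\theta u)+\gamma u=\beta+(1-\beta)u\ge1 .
$$

For $x\notin sA$ we use instead

$$
M_{R\cap(0,\rho_n)}G_{s,n}(x)\ge M_{R\cap(0,\rho_n)}g_n(x)-\|g_n\|_\infty\sup_{r<\rho_n}S_r1_{sA}(x).
$$

By (2.3), the last term tends to 0 for almost every such $x$. Thus, for each $\lambda<1$ and each ball $B$,

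$$
|\{x\in B:M_{sF\cup(R\cap(0,\rho_n))}G_{s,n}(x)\le\lambda\}|\to0\qquad(n\to\infty). \tag{2.6}
$$

The weak-star topology is metrizable on bounded sets. Take $s_j\to0$ with $s_jF\subset R$. Choose $n_j\ge j$ so that $G_{s_j,n_j}$ is within $1/j$ of $G_{s_j}$, and so that the measure in (2.6) is below $1/j$ for $s=s_j$, $n=n_j$, $\lambda=1-1/j$ and $B=jB_d$. The functions $G_{s_j,n_j}$ and the numbers $\rho_{n_j}+2s_j\max F$ show that $\beta'$ is attainable.

Let $\beta_0$ be the infimum of the attainable numbers in $[0,1]$. By (2.4), $C\beta_0\ge1$. If $V\beta_0>1$, then (2.5), applied to an attainable $\beta\le1$ close to $\beta_0$, gives an attainable number below $\beta_0$. That is impossible, so $V\le1/\beta_0\le C$. $\square$

**3. Examples.** The first two configurations come from a single approximate point mass.

**LEMMA 3.1.** *Let $\varphi=1_K/|K|$.*

(a) *There are configurations with $F=\{1\}$ whose values exceed any given number less than $2-2(3/4)^{d/4}$.*

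(b) *There are configurations whose values exceed any given number less than $2-\theta(K)$.*

**PROOF.** Let $1/\varepsilon$ be a large integer, and let $h=\varepsilon^{-d}1_{\varepsilon K}$. Then $\int h=|K|$, and

$$
S_rh(x)=r^{-d}\qquad\text{if }r\ge\|x\|+\varepsilon. \tag{3.1}
$$

In both cases we verify (2.2) for a set $A\subset K$ and radii at most 1. Repeating $h$ and $A$ along a lattice so sparse that the translates of $2K$ are disjoint then gives a configuration of value $|A|/|K|+1-\theta$.

(a) Put $\eta=(3/4)^{d/4}$. The sharp form of Young's inequality [5, 6] includes the estimate

$$
\iint f_1(x)f_2(y)f_3(y-x)\,dx\,dy\le\Big(\frac{\sqrt3}{2}\Big)^d\prod_{i=1}^3\|f_i\|_{3/2}
$$

for nonnegative functions. As in [3], take each $f_i=1_K$. This gives $\int_KS_11_K\le\eta^2|K|$. By Markov's inequality, the set

$$
A=\{x\in(1-\varepsilon)K:S_11_K(x)\le\eta\}
$$

has measure at least $((1-\varepsilon)^d-\eta)|K|$. By (3.1), condition (2.2) holds with $r=1$ and $\theta=\eta$. Let $\varepsilon\to0$.

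(b) Take $A=(1-2\varepsilon)K$ and $F=\{\varepsilon,2\varepsilon,\ldots,1\}$. Given $x\in A$, write $x=\|x\|v$ with $\|v\|=1$, and choose $r\in F$ between $\|x\|+\varepsilon$ and $\|x\|+2\varepsilon$. Then $S_rh(x)=r^{-d}\ge1$. The triangle inequality gives $x+rK\subset v+(1+2\varepsilon)K$, so

$$
S_r1_A(x)\le r^{-d}\big[\theta(K)+(1+2\varepsilon)^d-1\big].
$$

Hence (2.2) holds with $\theta$ equal to the expression in brackets. Again let $\varepsilon\to0$. $\square$

To go beyond 2, we use two masses that tend to produce large averages at different points. The first will have spread out by the time the second acts. We begin with a probabilistic model of this arrangement.

Let $(\mathsf B_t)$ be a standard Brownian motion, and let $z_0$ be an independent standard normal variable. With $\sigma=\sqrt{\log8}$, define

$$
U_t^\pm=e^{\pm\mathsf B_t-t/2},\qquad Y^\pm=\sup_{t\ge0}U_t^\pm,\qquad W=e^{\sigma z_0-\sigma^2/2},
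$$

and

$$
X=\frac W2\max(Y^+,\,1+Y^-).
$$

**LEMMA 3.2.** *For every $\lambda>0$,*

$$
P(X>\lambda)\ge\lambda^{-1}+2\lambda^{-2}-8^6\lambda^{-4}.
$$

**PROOF.** Each $U^\pm$ is a continuous positive martingale that starts at 1 and tends to 0. Thus $P(Y^\pm>y)=1/y$ for $y\ge1$.

For $0<p,q\le1$, let $\tau^+$ be the time at which $U^+$ first reaches $1/p$, and let $\tau^-$ be the time at which $U^-$ first reaches $1/q$. Optional stopping for the positive martingale $(U_t^+)^2e^{-t}$ gives

$$
E(e^{-\tau^+};\tau^+<\infty)\le p^2.
$$

Since $U_t^+U_t^-=e^{-t}$, the value of $U^-$ at a finite $\tau^+$ is $pe^{-\tau^+}$. The conditional probability that it reaches $1/q$ at or after that time is at most $pqe^{-\tau^+}$. Hence $P(\tau^+\le\tau^-<\infty)\le p^3q$. The other order is symmetric, so

$$
P(Y^+>1/p\ \text{ or }\ Y^->1/q)\ge p+q-p^3q-pq^3. \tag{3.2}
$$

Condition on $W$, and write $w=W/\lambda$. If $w\le1$, then $\{X>\lambda\}$ is the event in (3.2) with $p=w/2$ and $q=w/(2-w)\le w$. Here

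$$
p+q=w+\frac{w^2}{2(2-w)}\ge w+\frac{w^2}4,\qquad p^3q+pq^3\le w^4.
$$

Therefore

$$
P(X>\lambda\mid W)\ge w+w^2/4-w^4.
$$

This inequality also holds for $w>1$, when its left-hand side is 1 and its right-hand side is less than $1/4$. Take expectations, using $EW=1$, $EW^2=8$ and $EW^4=8^6$. $\square$

Next we realize the model by solutions of the heat equation. Products in many variables and a Gaussian limit were used for cubes in [1] and [4]. The products here have widely separated frequencies, so the heat flow erases their factors one block at a time.

**LEMMA 3.3.** *For some $n$, the standard Gaussian density on $\mathbb R^n$ has a configuration of value greater than $2.0007$.*

**PROOF.** Set $\lambda=1000$, $a_0=0.00100173$ and $\varepsilon=10^{-8}$. Lemma 3.2 gives $P(X>\lambda)>a_0$. By continuity of Brownian paths, there are $b>0$ and an integer $J$ for which

$$
X'=\frac W2\max_{1\le j\le J}\max\big(U^+_{jb^2},\,1+U^-_{jb^2}\big)
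$$

also satisfies $P(X'>\lambda)>a_0$. Write $\mathsf B_{jb^2}=b(z_1+\cdots+z_j)$. Then $z_0,\ldots,z_J$ are independent standard normal variables.

Let $L$ and $N$ be large integers, to be chosen in that order. Put $n=(J+1)N$, and label the coordinates of $\mathbb R^n$ as $x_{k,i}$, where $0\le k\le J$ and $1\le i\le N$. With $m_k=L^{k+1}$, define for real $\alpha$

$$
\Pi_k(\alpha)=\prod_{i=1}^N\Big(1+\alpha\sqrt{2/N}\,\cos(m_kx_{k,i})\Big).
$$

This function has mean 1 and is nonnegative if $N\ge2\alpha^2$. The heat operator $P_t=S_{\sqrt{2t}}$ acts separately on the coordinates, so

$$
P_t\prod_{k=0}^J\Pi_k(\alpha_k)=\prod_{k=0}^J\Pi_k\big(\alpha_ke^{-m_k^2t}\big). \tag{3.3}
$$

Regard $x$ as uniformly distributed on $[0,2\pi]^n$. For fixed $\alpha$ and large $N$,

$$
\log\Pi_k(\alpha)=\alpha\sqrt{\frac2N}\sum_i\cos(m_kx_{k,i})-\frac{\alpha^2}N\sum_i\cos^2(m_kx_{k,i})+O(N^{-1/2}).
$$

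The central limit theorem and the law of large numbers show that, as $N\to\infty$,

$$
\Pi_k(\alpha)\longrightarrow e^{\alpha z_k-\alpha^2/2} \tag{3.4}
$$

in distribution, jointly for any finite collection of pairs $(k,\alpha)$.

Let $s_j=L^{-2j-3}$ for $0\le j\le J$. Since $m_k^2s_j=L^{2(k-j)-1}$,

$$
\lim_{L\to\infty}e^{-m_k^2s_j}=\begin{cases}1,&k\le j,\\0,&k>j.\end{cases} \tag{3.5}
$$

Put $T^+=1$ and $T^-=1+s_0$. Put $\alpha_0^\pm=\sigma$, and $\alpha_k^\pm=\pm b$ for $k\ge1$. Define

$$
h^\pm=\prod_{k=0}^J\Pi_k\big(\alpha_k^\pm e^{m_k^2T^\pm}\big),\qquad h=\frac{h^++h^-}{2\lambda}.
$$

For fixed $L$ and large $N$, both $h^+$ and $h^-$ are nonnegative. They are bounded and periodic, and $\langle h\rangle=1/\lambda$.

Let $N\to\infty$ and then $L\to\infty$. By (3.3)–(3.5), jointly in distribution for $1\le j\le J$,

$$
P_{T^++s_j}h^+\to WU^+_{jb^2},\qquad P_{T^-+s_j}h^+\to W,\qquad P_{T^-+s_j}h^-\to WU^-_{jb^2}.
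$$

Consequently

$$
X_{L,N}=\frac12\max_{1\le j\le J}\max\big(P_{T^++s_j}h^+,\ P_{T^-+s_j}(h^++h^-)\big)
$$

converges to $X'$ in the same sense. We can therefore fix $L$ with $2Je^{-2L^2}\le\varepsilon^3$, and then $N$, so that $h^\pm\ge0$ and the set $A_0=\{X_{L,N}>\lambda\}$ has density

$$
a=\langle1_{A_0}\rangle>a_0.
$$

Let $\mathcal T=\{T^\pm+s_j:1\le j\le J\}$. At every point of $A_0$, we have $P_th>1$ for some $t\in\mathcal T$.

It remains to control the averages of $1_{A_0}$. This function has period $2\pi/L$ in each coordinate, so its nonzero frequencies have length at least $L$. Every $t\in\mathcal T$ exceeds 1, and Parseval's identity gives

$$
\big\langle(P_t1_{A_0}-a)^2\big\rangle\le e^{-2L^2}.
$$

Let $A$ be the set of points of $A_0$ at which $P_t1_{A_0}\le a+\varepsilon$ for all $t\in\mathcal T$. By Chebyshev's inequality, $\langle1_A\rangle\ge a-\varepsilon$. Condition (2.2) now holds with $F=\{\sqrt{2t}:t\in\mathcal T\}$ and $\theta=a+\varepsilon$. The value is at least

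$$
\lambda(a-\varepsilon)+1-(a+\varepsilon)\ge1+999a_0-1001\varepsilon>2.0007.\qquad\square
$$

**4. Applications to maximal operators.** To pass from the Gaussian density to an arbitrary body, we use Klartag's central limit theorem for convex sets [10], in the following form (see also [7]). For every $n$ and every $\eta>0$, there is a $d_0$ with this property: if $d\ge d_0$ and $Z$ is uniformly distributed on a convex body in $\mathbb R^d$, with mean zero and identity covariance, then there is a linear surjection $\pi:\mathbb R^d\to\mathbb R^n$ such that

$$
|P(\pi Z\in E)-\gamma_n(E)|\le\eta\qquad\text{for all Borel }E\subset\mathbb R^n. \tag{4.1}
$$

Here $\gamma_n$ is standard Gaussian measure.

**PROOF OF THEOREM 1.1.** Let $(h,A,F,\theta)$ be the configuration on $\mathbb R^n$ from Lemma 3.3. Choose $\eta>0$ so small that

$$
\frac{\langle1_A\rangle}{\langle h\rangle+\eta\|h\|_\infty}+1-\theta-\eta>2.0007. \tag{4.2}
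$$

Take $d_0\ge n$ as in Klartag's theorem, and let $K\subset\mathbb R^d$ be a body with $d\ge d_0$. After a linear change of variables, its uniform distribution has identity covariance. With $\pi$ as in (4.1), put

$$
\tilde h=h\circ\pi+\eta\|h\|_\infty,\qquad\tilde A=\pi^{-1}(A).
$$

These are periodic with respect to a common lattice in $\mathbb R^d$. The mean of $\tilde h$ is $\langle h\rangle+\eta\|h\|_\infty$, and that of $1_{\tilde A}$ is $\langle1_A\rangle$.

Use superscripts to distinguish the averages over $K$ from the Gaussian averages. By (4.1), for all $x$ and $r$,

$$
S_r^K\tilde h(x)\ge S_r^\gamma h(\pi x),\qquad S_r^K1_{\tilde A}(x)\le S_r^\gamma1_A(\pi x)+\eta.
$$

Thus $(\tilde h,\tilde A,F,\theta+\eta)$ is a configuration for $K$, and its value is the left-hand side of (4.2). Lemma 2.2 gives $C(K)>2.0007$. For the Gaussian density on $\mathbb R^d$, the same argument applies with $\pi$ a coordinate projection. $\square$

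**PROOF OF THEOREM 1.2.** The lower bound follows from Lemma 2.2 and Lemma 3.1(a), because for $F=\{1\}$ the hypothesis on $R$ is exactly $\inf R=0$.

For the upper bound we use random partitions, following Naor and Tao [13]. By choosing an Auerbach basis and rescaling, we may assume that

$$
[-1,1]^d\subset K\subset[-d,d]^d.
$$

It suffices to treat $f\ge0$ and finitely many radii $r_1,\ldots,r_m$. Put $r_0=d^5r_1$. For $0\le k\le m$, let $\ell_k$ be the integer power of 2 with

$$
\frac{r_k}{2d^2}<\ell_k\le\frac{r_k}{d^2}.
$$

Let $\xi$ be uniform on $[0,\ell_0)^d$, and let $\mathcal Q_k$ be the dyadic grid of side $\ell_k$, translated by $\xi$. These partitions are nested. Set $\rho_k=(1+d^{-2})r_k$, and define $f_k$ and $D_k$ as in Lemma 2.1.

Each cube of $\mathcal Q_k$ that meets $x+r_kK$ is contained in $x+\rho_kK$. Hence

$$
S_{r_k}f\le(1+d^{-2})^dS_{\rho_k}f_k\le e^{1/d}S_{\rho_k}f_k.
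$$

Fix $x$ and $k$ with $S_{r_k}f(x)>e^{1/d}$. Then $x\in D_k$ unless some coordinate of $x$ is within $d\rho_k$ of a dividing hyperplane of $\mathcal Q_{k-1}$. The probability of this exception is at most

$$
\frac{2d^2\rho_k}{\ell_{k-1}}\le4d^4(1+d^{-2})\frac{r_k}{r_{k-1}}\le\frac5d.
$$

By Fubini's theorem and Lemma 2.1,

$$
\Big(1-\frac5d\Big)\Big|\Big\{\max_{1\le k\le m}S_{r_k}f>e^{1/d}\Big\}\Big|\le E\,|D_1\cup\cdots\cup D_m|\le2\|f\|_1.
$$

Homogeneity in $f$ completes the proof. $\square$

**PROOFS OF THEOREM 1.3 AND COROLLARY 1.4.** The theorem follows from Lemma 2.2 and Lemma 3.1(b).

For a Euclidean unit vector $v$, the set $B_d\cap(v+B_d)$ consists of two congruent caps. Therefore

$$
\theta(B_d)=\frac{\int_{1/2}^1(1-t^2)^{(d-1)/2}\,dt}{\int_0^1(1-t^2)^{(d-1)/2}\,dt}.
$$

Passing from $d$ to $d+1$ multiplies the integrand by a decreasing function of $t$, so this ratio decreases with $d$. Direct integration gives

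$$
\theta(B_2)=\frac23-\frac{\sqrt3}{2\pi},\qquad\theta(B_3)=\frac5{16}.
$$

Finally, $B_d\cap(v+B_d)$ lies in the ball of radius $\sqrt3/2$ about $v/2$, so $\theta(B_d)\le(3/4)^{d/2}$. Theorem 1.3 and Melas's value of $C(B_1)$ now give the corollary. $\square$
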